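\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\one}{\mathbf 1}

\title{Multi-parameter compensated compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the Coifman--Meyer multipliers with any number of parameters that take values in the product Hardy space $H^p$, $0<p\le 1$, and we find the sharp estimate at the critical exponent.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, $d\ge1$ and $\R^N=\R^{N_1}\times\dots\times\R^{N_d}$. Points of $\R^N$ are written $x=(x^1,\dots,x^d)$. For $\xi=(\xi_1,\dots,\xi_n)\in(\R^N)^n$ put $\bar\xi^i=(\xi^i_1,\dots,\xi^i_n)$. Let $m$ be smooth away from the subspaces $\{\bar\xi^i=0\}$, with
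\begin{equation}\label{symbol}
|\partial^{\alpha_1}_{\bar\xi^1}\cdots\partial^{\alpha_d}_{\bar\xi^d}m(\xi)|\le C_\alpha\prod_{i=1}^d|\bar\xi^i|^{-|\alpha_i|}
\end{equation}
for all multi-indices, and set
\[
T_m(f_1,\dots,f_n)(x)=\int m(\xi)\widehat f_1(\xi_1)\cdots\widehat f_n(\xi_n)e^{2\pi i x\cdot(\xi_1+\dots+\xi_n)}\,d\xi .
\]
Throughout the paper, $0<p_j\le\infty$ and $1/p=1/p_1+\dots+1/p_n>0$. The Lebesgue space theory of these operators is due to Coifman and Meyer for $d=1$, and to Muscalu, Pipher, Tao and Thiele \cite{MPTT1,MPTT2} for $d\ge 2$ (see \cite{CHLPZ} for rough symbols). It gives $T_m:L^{p_1}\times\dots\times L^{p_n}\to L^p$ when all $p_j>1$. For $p\le1$ one asks for more, namely that the output belong to a Hardy space.

In each factor $\R^{N_i}$ fix a Schwartz function $\phi^i$ such that $\widehat{\phi^i}=1$ on $\{|\eta|\le1\}$ and $\widehat{\phi^i}=0$ on $\{|\eta|\ge2\}$. Let $\widehat{\psi^i}(\eta)=\widehat{\phi^i}(\eta)-\widehat{\phi^i}(2\eta)$. For $h$ on $\R^{N_i}$ and $t\in\Z$ write $h_t=2^{tN_i}h(2^t\cdot)$, and for $k\in\Z^d$ write $\psi_k=\psi^1_{k_1}\otimes\dots\otimes\psi^d_{k_d}$. The product Hardy space \cite{CF} has the quasi-norm
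\[
\|f\|_{H^q}=\|Sf\|_q,\qquad Sf=\Big(\sum_{k\in\Z^d}|\psi_k*f|^2\Big)^{1/2},\qquad 0<q<\infty .
\]
It coincides with $L^q$ when $q>1$, and we set $H^\infty=L^\infty$. Let $\mathcal S_0$ be the class of $f$ for which $\widehat f$ is smooth and compactly supported away from the subspaces $\{\eta^i=0\}$. All our estimates are stated for $f_j\in\mathcal S_0$ if $p_j<\infty$, and for $\widehat f_j\in C_c^\infty$ if $p_j=\infty$. The output is then a Schwartz function.

\begin{definition}
Let $s\in\N^d$, where $\N=\{0,1,\dots\}$. The symbol $m$ has cancellation of order $s$ if, for each $i$ and each $|\alpha|<s_i$, the derivative $\partial^\alpha_{\xi^i_1}m$ vanishes at all non-singular points of $\Gamma_i=\{\xi:\xi^i_1+\dots+\xi^i_n=0\}$.
\end{definition}

The one-parameter theory begins with the div-curl lemma of Coifman, Lions, Meyer and Semmes \cite{CLMS} and the work of Coifman and Grafakos \cite{CG}. The following general form is due to Grafakos, Nakamura, Nguyen and Sawano \cite{GNNS1,GNNS2}.

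\begin{theorem}
Let $d=1$ and $p\le1$. Then $T_m$ maps $H^{p_1}\times\dots\times H^{p_n}$ to $H^p$ if and only if $m$ has cancellation of some order $s>N(1/p-1)$.
\end{theorem}

With several parameters, the closest result we know is that of Lacey, Petermichl, Pipher and Wick \cite{LPPW}. They showed that bilinear div-curl expressions of $L^q$ and $L^{q'}$ fields, $1<q<\infty$, lie in product $H^1$. Our main theorem treats all symbols, all exponents and any number of parameters.

\begin{theorem}\label{main}
Let $d\ge1$ and $p\le1$. Then $T_m$ maps $H^{p_1}\times\dots\times H^{p_n}$ to $H^p$ if and only if $m$ has cancellation of some order $s$ with $s_i>N_i(1/p-1)$ for every $i$.
\end{theorem}

At the critical exponent, one expects a weak type bound by analogy with the case $d=1$. This is correct only if a single parameter is critical.

\begin{theorem}\label{endpoint}
Let $p<1$, and let $m$ have cancellation of order $s$. Suppose that $s_i\ge N_i(1/p-1)$ for every $i$, with equality for exactly $\kappa\ge1$ indices. Assume that $\|f_j\|_{H^{p_j}}\le1$ for all $j$ and, if $\kappa\ge2$, also that $\|f_j\|_{H^{2p_j}}\le1$. Then for all $\lambda>0$,
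\begin{equation}\label{weak}
\big|\{S\,T_m(f_1,\dots,f_n)>\lambda\}\big|\lesssim\lambda^{-p}\big(\log(e+1/\lambda)\big)^{\kappa-1}.
\end{equation}
For every such $p$ and $s$ there are $m$ and $f_j\in\mathcal S_0$ for which the reverse inequality holds for all small $\lambda$.
\end{theorem}

Here $A\lesssim B$ means $A\le CB$, where $C$ may depend on the dimensions, the exponents, $s$ and the constants in \eqref{symbol}.

For an application, let $N_i\ge2$, and consider arrays of functions $E=(E_a)$ and $B=(B_a)$ indexed by $a\in\prod_i\{1,\dots,N_i\}$. Freezing all variables except $x^i$ and all indices except $a_i$ produces vector fields on $\R^{N_i}$. We call an array divergence free, or curl free, in the $i$-th parameter if all these fields are.

\begin{corollary}\label{divcurl}
Suppose that in each parameter one of $E,B$ is divergence free and the other is curl free. Let $p_*=\max_i N_i/(N_i+1)$. If $p_*<p\le1$, then
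\[
\Big\|\sum_aE_aB_a\Big\|_{H^p}\lesssim\max_a\|E_a\|_{H^{p_1}}\,\max_a\|B_a\|_{H^{p_2}} .
\]
If $p=p_*$, then $\sum_aE_aB_a$ satisfies \eqref{weak} under the normalization of Theorem \ref{endpoint}, where $\kappa$ is the number of factors of largest dimension.
\end{corollary}

The proof in \cite{LPPW} pairs the output with product BMO and uses bounds for iterated commutators. This ties it to $p=1$. The one-parameter proofs in \cite{GNNS1,GNNS2} decompose each input into atoms supported on cubes, whereas product atoms are supported on arbitrary open sets.

We separate the two roles of the hypotheses. The cancellation of $m$ dominates the square function of the output by a sum of positive averaging operators, and these can be estimated sharply one parameter at a time. The inputs enter only through a single discrete square function. To bound it we use the mixed square-maximal functions of \cite{MPTT1}, the splitting of bumps into compactly supported pieces from \cite{MPTT2}, and the level set decompositions of Chang and Fefferman \cite{CF} and of Frazier and Jawerth \cite{FJ}.

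Section 2 reduces the positive results to two propositions, which are proved in Sections 3 and 4. Section 5 contains the necessity part of Theorem \ref{main} and the example for Theorem \ref{endpoint}. The Appendix proves a lemma on mixed square-maximal functions.

\section{Discrete square functions}

Let $\mathcal D_k$, $k\in\Z^d$, be the family of rectangles $R=Q^1\times\dots\times Q^d$, where $Q^i\subset\R^{N_i}$ is a dyadic cube of side $2^{-k_i}$. Let $A_kh(x)$ be the average of $h$ over $\prod_iB(x^i,2^{-k_i})$. For non-negative numbers $a=(a_R)$ and $u\in\N^d$, define
\[
a_k=\sum_{R\in\mathcal D_k}a_R\one_R,\qquad G(a)=\Big(\sum_ka_k^2\Big)^{1/2},\qquad B_u(a)=\Big(\sum_k(A_{k-u}a_k)^2\Big)^{1/2}.
\]
Fix a large number $L$, depending on the dimensions, the exponents and $s$, and put
\[
\omega_k(x)=\prod_i2^{k_iN_i}(1+2^{k_i}|x^i|)^{-L}.
\]
If $h\ge0$, then $\omega_k*h$ varies by a bounded factor on each $R\in\mathcal D_k$, and
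\begin{equation}\label{omega}
\omega_k*h\lesssim\sum_{v\in\N^d}\prod_i2^{-(L-N_i)v_i}\,A_{k-v}h .
\end{equation}

Let $M_i$ be the uncentered maximal operator over cubes in the variable $x^i$. Write $\M=M_1\circ\dots\circ M_d$ and $\M_rh=(\M|h|^r)^{1/r}$. We use four standard facts, each obtained by iterating its one-parameter version.

\begin{itemize}
\item[(a)] (Fefferman--Stein \cite{FS}.) The operator $\M_r$ is bounded on $L^q(\ell^2)$ if $0<r<\min(q,2)$ and $q<\infty$.
\item[(b)] (Peetre \cite{Pe}.) If $F$ is a Schwartz function with spectrum in $\prod_i\{|\eta^i|\le C2^{k_i}\}$, $0<r\le1$ and $L>\max_iN_i(1+1/r)$, then $\omega_k*|F|\lesssim\M_rF$.
\item[(c)] (Littlewood--Paley, see \cite{St}.) Let $I\subset\{1,\dots,d\}$. For $i\in I$ let $\Psi^i$ have mean zero, with $|\Psi^i|+|\nabla\Psi^i|\lesssim(1+|x^i|)^{-N_i-2}$. Then the square function formed with the kernels $\bigotimes_{i\in I}\Psi^i_{k_i}$ is bounded on $L^q$ for $1<q<\infty$.
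\item[(d)] If the $i$-th side of every rectangle in a family is dilated about its center by the same factor $t_i\ge1$, the measure of the union grows by a factor $\lesssim\prod_it_i^{N_i}$. This follows from the weak type $(1,1)$ of each $M_i$.
\end{itemize}

We also use the inequality of Stein, Taibleson and Weiss \cite{STW},
\begin{equation}\label{stw}
\Big\|\sum_jh_j\Big\|_{L^{q,\infty}}^q\le C_q\sum_j\|h_j\|^q_{L^{q,\infty}},\qquad 0<q<1 .
\end{equation}

We now decompose $T_m$, assuming that $m$ has cancellation of order $s$. For $\bar\xi^i\neq0$, telescoping the products $\prod_j\widehat{\phi^i}(2^{-t}\xi^i_j)$ gives
\[
1=\sum_{t\in\Z}\sum_{j=1}^n\ \prod_{j'<j}\widehat{\phi^i}(2^{-t}\xi^i_{j'})\ \widehat{\psi^i}(2^{-t}\xi^i_j)\prod_{j'>j}\widehat{\phi^i}(2^{1-t}\xi^i_{j'}).
\]
Multiply these $d$ identities. Then $T_m(f_1,\dots,f_n)$ becomes a sum of $n^d$ expressions
\begin{equation}\label{piece}
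F=\sum_{k\in\Z^d}T_m(\Phi^1_k*f_1,\dots,\Phi^n_k*f_n),
\end{equation}
one for each partition of $\{1,\dots,d\}$ into possibly empty sets $I_1,\dots,I_n$. Here $\Phi^j_k$ is a tensor product. Its $i$-th factor is $\psi^i_{k_i}$ if $i\in I_j$, and is $\phi^i_{k_i}$ or $\phi^i_{k_i-1}$ otherwise. The sum in \eqref{piece} is finite, because all the inputs have compact spectrum and at least one is in $\mathcal S_0$.

Fix the partition, and for $R\in\mathcal D_k$ define
\begin{equation}\label{coef}
c^j_R=\sup_R\ \omega_k*|\Phi^j_k*f_j|,\qquad a_R=c^1_R\cdots c^n_R .
\end{equation}

\begin{lemma}\label{domination}
We have the pointwise bound $SF\lesssim\sum_{u\in\N^d}2^{-u\cdot s}B_u(a)$.
\end{lemma}

\begin{proof}
The $k$-th term of \eqref{piece} involves only frequencies with $1/2\le2^{-k_i}|\bar\xi^i|\le2\sqrt n$ for all $i$. Let $\chi$ be a smooth compactly supported function which equals $1$ on this region for $k=0$ and vanishes near the singular subspaces. Put
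\[
m_k(\xi)=m(2^{k_1}\bar\xi^1,\dots,2^{k_d}\bar\xi^d)\chi(\xi).
\]
By \eqref{symbol}, these functions form a bounded family in $C_c^\infty$.

Take $\sigma^i=\xi^i_1+\dots+\xi^i_n$ and $\xi^i_2,\dots,\xi^i_n$ as coordinates, and apply Taylor's formula with integral remainder in $\sigma^1,\dots,\sigma^d$ in turn. The Taylor polynomial of degree $s_i-1$ in $\sigma^i$ is zero. Each step preserves the vanishing in the remaining parameters. Hence
\[
m_k=\sum_\alpha\sigma^\alpha m_{k,\alpha},
\]
where $\alpha=(\alpha_1,\dots,\alpha_d)$ runs over the multi-indices with $|\alpha_i|=s_i$. After multiplication by one more fixed cutoff, the $m_{k,\alpha}$ are bounded in $C_c^\infty$. Their inverse Fourier transforms are therefore $O(\omega_0(y_1)\cdots\omega_0(y_n))$.

It follows that $F$ is a linear combination of boundedly many sums $\sum_k2^{-k\cdot s}\partial^\alpha F_k$, in which $F_k$ has spectrum in $\prod_i\{|\eta^i|\le2n2^{k_i}\}$ and
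\[
|F_k|\lesssim\prod_j\omega_k*|\Phi^j_k*f_j|\le a_k .
\]
For $l=k-w$ we have
\[
\psi_l*(2^{-k\cdot s}\partial^\alpha F_k)=2^{-w\cdot s}(\partial^\alpha\psi)_l*F_k .
\]
This vanishes unless $2^{-w_i}\le4n$ for every $i$. In that case it is $O(2^{-w^+\cdot s}\,\omega_{k-w^+}*a_k)$, where $w^+$ is the coordinatewise positive part of $w$. Apply \eqref{omega}, and then Minkowski's inequality in $\ell^2$ with $w$ and $v$ fixed. The total coefficient of $B_u(a)$, where $u=w^++v$, is $O(2^{-u\cdot s})$ as soon as $L>N_i+s_i$ for all $i$.
\end{proof}

The positive parts of our theorems rest on the next two statements.

\begin{proposition}\label{inputs}
If $0<p<2$, the coefficients \eqref{coef} satisfy
\[
\|G(a)\|_p\lesssim\prod_j\|f_j\|_{H^{p_j}} .
\]
\end{proposition}

\begin{proposition}\label{averages}
Let $0<q\le1$. Put $\beta_i(t)=2^{tN_i(1-q)}$ if $q<1$, and $\beta_i(t)=1+t$ if $q=1$. For every non-negative sequence $a$,
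\begin{equation}\label{av1}
\|B_u(a)\|_q^q\lesssim\prod_{i\le d}\beta_i(u_i)\ \|G(a)\|_q^q .
\end{equation}
If $q<1$ and $s_d=N_d(1/q-1)$, then
\begin{equation}\label{av2}
\Big\|\sum_{u_d\ge0}2^{-u_ds_d}B_u(a)\Big\|_{L^{q,\infty}}^q\lesssim\prod_{i<d}\beta_i(u_i)\ \|G(a)\|_q^q .
\end{equation}
\end{proposition}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
By Lemma \ref{domination} and \eqref{av1} with $q=p$,
\[
\|SF\|_p^p\lesssim\sum_u\prod_i2^{-pu_is_i}\beta_i(u_i)\ \|G(a)\|_p^p .
\]
The series converges because $s_i>N_i(1/p-1)$. Proposition \ref{inputs} finishes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{weak}]
Relabel the parameters so that $d$ is critical, and let $K$ be the set of the other $\kappa-1$ critical indices. For an integer $T\ge0$, split the sum in Lemma \ref{domination} as $\Sigma_1+\Sigma_2$, where $\Sigma_1$ contains the terms with $u_i\le T$ for all $i\in K$.

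For $q=p$, the quantity $2^{-pu_is_i}\beta_i(u_i)$ equals $1$ in a critical parameter and decays geometrically in the others. So \eqref{av2}, \eqref{stw} and Proposition \ref{inputs} give
\[
\|\Sigma_1\|^p_{L^{p,\infty}}\lesssim(1+T)^{\kappa-1}.
\]
If $\kappa=1$, then $\Sigma_2=0$ and we are done.

Otherwise, Proposition \ref{inputs} also bounds $G(a)$ in $L^{2p}$, and hence in $L^q$ for a fixed $q$ with $p<q<\min(1,2p)$. For this $q$, the quantity $2^{-qu_is_i}\beta_i(u_i)$ decays geometrically in every parameter. Thus \eqref{av1} gives $\|\Sigma_2\|_q^q\lesssim2^{-\delta T}$ for some $\delta>0$, and
\[
|\{SF>\lambda\}|\lesssim\lambda^{-p}(1+T)^{\kappa-1}+\lambda^{-q}2^{-\delta T}.
\]
Choose the least $T\ge0$ with $2^{-\delta T}\le\lambda^{q-p}$, and sum over the partitions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{divcurl}]
For $\eta\neq0$ let $\Pi(\eta)$ be the orthogonal projection onto $\R\eta$. By hypothesis, in each parameter we can write $\{P^i,Q^i\}=\{\Pi,1-\Pi\}$ in such a way that $P^i(\eta^i)$ fixes $\widehat E(\eta)$ and $Q^i(\eta^i)$ fixes $\widehat B(\eta)$. Both projections act on the $i$-th index.

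Let $\zeta^i(\xi^i_1,\xi^i_2)$ be smooth away from the origin and homogeneous of degree zero. Choose it equal to $1$ near $\{\xi_1^i=-\xi^i_2\}$ and equal to $0$ near $\{\xi^i_1=0\}\cup\{\xi^i_2=0\}$. Put
\[
m=\bigotimes_i\Big((1-\zeta^i)\,\mathrm{Id}+\zeta^iP^i(\xi^i_1)Q^i(\xi^i_2)\Big).
\]
Then $\widehat E(\xi_1)\cdot m(\xi)\widehat B(\xi_2)=\widehat E(\xi_1)\cdot\widehat B(\xi_2)$. The entries of $m$ satisfy \eqref{symbol}. They have cancellation of order $(1,\dots,1)$, since the $i$-th factor equals $\Pi(1-\Pi)=0$ on $\Gamma_i$. Apply Theorems \ref{main} and \ref{endpoint} to each entry.
\end{proof}

\section{Proof of Proposition \ref{inputs}}

We first describe a selection of rectangles which will be used three times. Given a non-negative $V\in L^q$ and $t\in\Z$, let
\[
\Omega_t=\{V>2^t\},\qquad \RR_t=\{R:\ |R\cap\Omega_t|>\tfrac12|R|\ge|R\cap\Omega_{t+1}|\},\qquad \widetilde\Omega_t=\bigcup_{R\in\RR_t}R .
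\]
A dyadic rectangle on which $V$ has a positive lower bound belongs to exactly one $\RR_t$. Since $\M$ is bounded on $L^2$, we have $|\widetilde\Omega_t|\lesssim|\Omega_t|$. Consequently
\begin{equation}\label{levels}
\int_{\widetilde\Omega_t\setminus\Omega_{t+1}}V^2\lesssim2^{2t}|\Omega_t|,\qquad \sum_t2^{tq}|\Omega_t|\lesssim\|V\|_q^q .
\end{equation}

For $I\subset\{1,\dots,d\}$ write $k_I=(k_i)_{i\in I}$, and define
\[
\mathcal H_If=\Big(\sum_{k_I}\sup_{k_{I^c}}\Big|\Big(\bigotimes_{i\in I}\psi^i_{k_i}\otimes\bigotimes_{i\notin I}\phi^i_{k_i}\Big)*f\Big|^2\Big)^{1/2}.
\]
Functions of this kind were estimated on $L^q$, $q>1$, in \cite{MPTT1,MPTT2}. We need the full range of exponents, and postpone the proof to the Appendix.

\begin{lemma}\label{hybrid}
For $0<q<\infty$ and $f\in\mathcal S_0$, we have $\|\mathcal H_If\|_q\lesssim\|f\|_{H^q}$.
\end{lemma}

Let $J=\{j:p_j=\infty\}$ and $I=\bigcup_{j\in J}I_j$. A prime will refer to the parameters in $I$ and a double prime to the others. Thus $k=(k',k'')$, $x=(x',x'')$ and $R=R'\times R''$. Normalize $\|f_j\|_\infty=1$ for $j\in J$, and write
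\[
a_R=e_Rb_R,\qquad e_R=\prod_{j\notin J}c^j_R,\qquad b_R=\prod_{j\in J}c^j_R .
\]

Consider first an index $j\notin J$, and set
\[
W_j=\Big(\sum_{k_{I_j}}\sup_{k_{I_j^c}}(c^j_k)^2\Big)^{1/2}.
\]
By (b), $c^j_k\lesssim\M_r(\Phi^j_k*f_j)$ with $r<\min(1,p_j)$. Move the supremum inside $\M_r$, and use (a) and Lemma \ref{hybrid}. This gives $\|W_j\|_{p_j}\lesssim\|f_j\|_{H^{p_j}}$. The sets $I_j$, $j\notin J$, partition $I^c$. Therefore
\begin{equation}\label{V}
V:=\Big(\sum_{k''}\sup_{k'}e_k^2\Big)^{1/2}\le\prod_{j\notin J}W_j,\qquad\text{and so}\qquad \|V\|_p\lesssim\prod_{j\notin J}\|f_j\|_{H^{p_j}} .
\end{equation}
If $I$ is empty, then $G(a)\lesssim V$ because $b_R\lesssim1$, and the proof is complete. From now on assume that $I$ is not empty.

The bounded inputs will be controlled by a Carleson condition. For this we use the following version of \cite[Lemma 3.1]{MPTT2}.

\begin{lemma}\label{tails}
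Let $h$ be a Schwartz function on $\R^\nu$. Then $h=\sum_{v\ge0}2^{-Lv}h^v$, where $h^v$ is supported in $\{|x|\le2^v\}$ and $|h^v|+|\nabla h^v|\le C(1+|x|)^{-\nu-2}$, with $C$ independent of $v$. If $h$ has mean zero, every $h^v$ can be chosen with mean zero.
\end{lemma}

\begin{proof}
A smooth partition of unity on dyadic annuli gives the first assertion. If $\int h=0$, fix a smooth $\rho$ of integral one supported in the unit ball, and replace $h^v$ by $h^v-(\int h^v)\rho$. The sum does not change.
\end{proof}

\begin{lemma}\label{carleson}
Fix $R''$. For every set $U$ of finite measure in the variable $x'$,
\[
\sum_{R'\subset U}b_{R'\times R''}^2\,|R'|\lesssim|U| .
\]
\end{lemma}

\begin{proof}
Fix a point $x''\in R''$. For $j\in J$, convolve $f_j$ with the double-primed factors of $\Phi^j_k$ and freeze the second variable at $y''$. This gives a bounded function $g_{j,y''}$ of $x'$, which does not depend on $k'$. For every $x'\in R'$,
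\[
c^j_R\lesssim\int\omega_{k''}(x''-y'')\,\big(\omega_{k'}*|\Phi^j_{k'}*g_{j,y''}|\big)(x')\,dy''.
\]
By Minkowski's inequality, it suffices to treat fixed bounded functions $g_j$ of $x'$ alone. We drop the primes for the rest of this proof.

Let $U_k$ be the union of the rectangles of $\mathcal D_k$ contained in $U$, and put
\[
Z_j=\Big(\sum_{k_{I_j}}\sup_{k_{I\setminus I_j}}\one_{U_k}\big(\omega_k*|\Phi^j_k*g_j|\big)^2\Big)^{1/2}.
\]
The sets $I_j$, $j\in J$, partition $I$. So the sum to be estimated is $\lesssim\int\prod_{j\in J}Z_j^2$. By H\"older's inequality it is enough to show that $\|Z_j\|_q\lesssim|U|^{1/q}$ for $q=2|J|$.

Apply Lemma \ref{tails} to each factor of $\Phi^j$, and \eqref{omega} to $\omega_k$. We obtain
\[
\omega_k*|\Phi^j_k*g_j|\lesssim\sum_{v,w\in\N^I}\prod_i2^{-(L-N_i)(v_i+w_i)}\,A_{k-w}|\Phi^{j,v}_k*g_j| .
\]
Let $U^{v,w}$ be the union of the dyadic rectangles in $U$ after their sides have been dilated by the factors $2^{v_i+w_i+3}$. On $U_k$, the $(v,w)$ term does not change if $g_j$ is replaced by $g_j\one_{U^{v,w}}$.

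Let $\Psi^v$ be the product of the factors of $\Phi^{j,v}$ that belong to the parameters in $I_j$. Each of these factors has mean zero. Convolution with the remaining factors, and the averaging, are dominated by $\M$. Hence on $U_k$,
\[
A_{k-w}|\Phi^{j,v}_k*g_j|\lesssim\M\M\big(\Psi^v_{k_{I_j}}*(g_j\one_{U^{v,w}})\big).
\]
The right side does not depend on $k_{I\setminus I_j}$. By (a), (c) and (d),
\[
\|Z_j\|_q\lesssim\sum_{v,w}\prod_i2^{-(L-N_i)(v_i+w_i)}\,|U^{v,w}|^{1/q}\lesssim|U|^{1/q},
\]
provided that $L>2\max_iN_i$.
\end{proof}

We can now finish the proof of the proposition. Select the families $\RR_t$ using the function $V$ of \eqref{V}. Since $V\ge e_R$ on $R$, every rectangle with $a_R\ne0$ is selected.

Fix $t$ and $R''$. For $\lambda>0$, apply Lemma \ref{carleson} to the union of those $R'$ for which $R=R'\times R''\in\RR_t$ and $e_R^2>\lambda$. Integration in $\lambda$ gives
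\[
\sum_{R':\,R\in\RR_t}e_R^2b_R^2|R'|\lesssim\int\sup_{R':\,R\in\RR_t}e_R^2\one_{R'}(x')\,dx' .
\]
At least half of each $R\in\RR_t$ lies in $\widetilde\Omega_t\setminus\Omega_{t+1}$. So if $R''$ has scale $k''$, then
\[
e_R\one_R\le2\M\big(\one_{\widetilde\Omega_t\setminus\Omega_{t+1}}\sup_{k'}e_{(k',k'')}\big).
\]
Multiply the previous inequality by $|R''|$ and sum over $R''$, first at a fixed scale $k''$ and then over the scales. The $L^2$ bound for $\M$ and \eqref{levels} yield
\[
\sum_{R\in\RR_t}a_R^2|R|\lesssim\int_{\widetilde\Omega_t\setminus\Omega_{t+1}}V^2\lesssim2^{2t}|\Omega_t| .
\]
The function $G_t=(\sum_{R\in\RR_t}a_R^2\one_R)^{1/2}$ is supported in $\widetilde\Omega_t$. As $p<2$, H\"older's inequality gives $\|G_t\|_p^p\lesssim2^{tp}|\Omega_t|$, and we also have $G(a)^p\le\sum_tG_t^p$. By \eqref{levels}, $\|G(a)\|_p\lesssim\|V\|_p$. Together with \eqref{V}, this proves Proposition \ref{inputs}.

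\section{Proof of Proposition \ref{averages}}

Suppose first that $d=1$, so that the rectangles are cubes in $\R^N$. Call a sequence $\tau\ge0$ an \emph{atom} on the dyadic cube $Q$ if it is supported on subcubes of $Q$ and $\sum_R\tau_R^2|R|\le|Q|$.

We may assume that $V=G(a)$ is in $L^q$. Select the families $\RR_t$ using this function. If $Q$ is a maximal cube of $\RR_t$, then
\[
\sum_{R\in\RR_t,\ R\subset Q}a_R^2|R|\le2\int_{Q\setminus\Omega_{t+1}}V^2\le2^{2t+3}|Q| .
\]
The maximal cubes of $\RR_t$ are disjoint. Hence, by \eqref{levels}, we can write $a=\sum_h\lambda_h\tau^h$, where $\tau^h$ is an atom on a cube $Q_h$ and $\sum_h\lambda_h^q|Q_h|\lesssim\|G(a)\|_q^q$. In view of the $q$-triangle inequality and \eqref{stw}, it suffices to prove \eqref{av1} and \eqref{av2} for a single atom, with $|Q|$ in place of $\|G(a)\|_q^q$.

Let $\tau$ be an atom on a cube $Q$ of side $\ell$ and center $x_Q$. Averages are contractions on $L^2$, so
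\begin{equation}\label{near}
\|B_u(\tau)\|_2\le|Q|^{1/2}.
\end{equation}
This controls both estimates on the ball $\{|x-x_Q|\le2\operatorname{diam}Q\}$.

Let $x$ be outside this ball, and put $\rho=|x-x_Q|$. If $A_{k-u}\tau_k(x)\neq0$, then $2^{-k}\le\ell$ and $2^{u-k}\ge\rho/2$. Moreover,
\[
A_{k-u}\tau_k(x)\lesssim2^{(k-u)N}\|\tau_k\|_1\le2^{(k-u)N}|Q| .
\]
Summing a geometric series, we find
\begin{equation}\label{far}
B_u(\tau)(x)\lesssim(\ell/\rho)^N\,\one_{\{\rho\le2^{u+1}\ell\}} .
\end{equation}
Integrating the $q$-th power of \eqref{far} gives \eqref{av1}. If $s=N(1/q-1)>0$, then \eqref{far} also gives
\[
\sum_u2^{-us}B_u(\tau)(x)\lesssim(\ell/\rho)^{N+s}=(\ell/\rho)^{N/q},
\]
and \eqref{av2} follows.

Now let $d$ be arbitrary. Let $a^{(i)}_k$ be the function obtained from $a_k$ by averaging over balls of radii $2^{u_1-k_1},\dots,2^{u_i-k_i}$ in the first $i$ variables. Put $G_i=(\sum_k(a_k^{(i)})^2)^{1/2}$, so that $G_0=G(a)$ and $G_d=B_u(a)$. Freeze all variables except $x^i$, and define for $t\in\Z$
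\[
\gamma_t(x^i)=\Big(\sum_{k:\,k_i=t}\big(a_k^{(i-1)}\big)^2\Big)^{1/2}.
\]
This function is constant on dyadic cubes of side $2^{-t}$, so $\gamma$ is a one-parameter sequence. We have $G(\gamma)=G_{i-1}$, and $G_i\le B_{u_i}(\gamma)$ by Minkowski's inequality. The case $d=1$ and Fubini's theorem give
\[
\|G_i\|_q^q\lesssim\beta_i(u_i)\|G_{i-1}\|_q^q .
\]
Using this for $i=1,\dots,d$ proves \eqref{av1}.

For \eqref{av2}, use it for $i<d$. At the last step $\gamma$ does not depend on $u_d$, and $\sum_{u_d}2^{-u_ds_d}B_u(a)\le\sum_{u_d}2^{-u_ds_d}B_{u_d}(\gamma)$. Apply the one-parameter weak type bound, and integrate the measure of the level set over the frozen variables. This completes the proof.

\section{Necessity and sharpness}

Both lower bounds come from one computation. Let $S^i$ be the square function in the variable $x^i$ alone. Let $h$ be a Schwartz function on $\R^{N_i}$ whose first non-zero moment has order $t$. By Taylor's formula,
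\[
(\psi^i_{-l}*h)(2^lx)=2^{-l(N_i+t)}\big(P(\partial)\psi^i(x)+O(2^{-l})\big)\qquad\text{as }l\to\infty,
\]
uniformly in $x$, where $P$ is a non-zero homogeneous polynomial of degree $t$. The function $P(\partial)\psi^i$ is not identically zero. So there is a closed ball $D$, not containing the origin, such that
\begin{equation}\label{lower}
S^ih\gtrsim2^{-l(N_i+t)}\quad\text{on }2^lD,\ \text{ for all large }l .
\end{equation}
The balls $2^lD$ have bounded overlap. In particular, $S^ih\notin L^p$ if $t\le N_i(1/p-1)$.

\begin{proof}[Proof of necessity in Theorem \ref{main}]
By symmetry we consider only $i=1$. Let $|\alpha|\le N_1(1/p-1)$, let $f_j\in\mathcal S_0$, and put $F=T_m(f_1,\dots,f_n)$. By hypothesis $SF\in L^p$.

Write $x=(x^1,y)$, and let $F^l$ be the convolution of $F$ in $y$ with $\psi^2_{l_2}\otimes\dots\otimes\psi^d_{l_d}$. Since $S^1F^l\le SF$, the function $S^1F^l(\cdot,y)$ is in $L^p$ for almost every $y$. By \eqref{lower}, $\int(x^1)^\alpha F^l(x^1,y)\,dx^1=0$ for almost every $y$. This holds for every $l$, and $\widehat F$ is smooth. Hence
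\[
\partial^\alpha_{\eta^1}\widehat F(\eta)=0\qquad\text{whenever }\eta^1=0 .
\]

Let $\zeta\in\Gamma_1$ have $\zeta^i_j\ne0$ for all $i$ and $j$, and put $\eta=\zeta_1+\dots+\zeta_n$. Choose $\widehat f_1=1$ near $\zeta_1$. For $j\ge2$ choose $\widehat f_j\ge0$, of integral one and supported very close to $\zeta_j$. Then
\[
0=\partial^\alpha_{\eta^1}\widehat F(\eta)=\int(\partial^\alpha_{\xi_1^1}m)(\eta-\xi_2-\dots-\xi_n,\xi_2,\dots,\xi_n)\prod_{j\ge2}\widehat f_j(\xi_j)\,d\xi_2\cdots d\xi_n .
\]
Shrinking the supports gives $\partial^\alpha_{\xi^1_1}m(\zeta)=0$. Such points $\zeta$ are dense in $\Gamma_1$, so the derivative vanishes at every non-singular point of $\Gamma_1$.
\end{proof}

\begin{proof}[The example for Theorem \ref{endpoint}]
On $\R^{N_i}$ choose functions $f^i_1,\dots,f^i_n$ whose Fourier transforms are non-negative, smooth and compactly supported away from the origin. Arrange that these transforms are positive at $n$ points with sum zero. Then $h^i=f^i_1\cdots f^i_n$ has positive integral. Let $f_j$ be a small multiple of $f^1_j\otimes\dots\otimes f^d_j$.

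Let $\sigma^i_1$ be the first coordinate of $\xi^i_1+\dots+\xi^i_n$, and take $m=\chi\prod_i(\sigma^i_1)^{s_i}$. Here $\chi\in C_c^\infty$ equals $1$ on the support of $\widehat f_1\otimes\dots\otimes\widehat f_n$. This symbol satisfies \eqref{symbol} and has cancellation of order $s$. For some $c>0$,
\[
S\,T_m(f_1,\dots,f_n)(x)=c\prod_iS^i(\partial_1^{s_i}h^i)(x^i).
\]
Each non-critical factor is bounded below on a set of positive measure. In a critical parameter $N_i+s_i=N_i/p$, so by \eqref{lower} the factor is $\gtrsim2^{-l_iN_i/p}$ on a ball $2^{l_i}D_i$ of measure comparable to $2^{l_iN_i}$.

For large $T$ there are $\gtrsim T^{\kappa-1}$ choices of large integers $l_i$, one for each critical index, such that $T-N\le\sum l_iN_i\le T$. The corresponding products of balls have bounded overlap. Hence the square function is $\gtrsim2^{-T/p}$ on a set of measure $\gtrsim2^TT^{\kappa-1}$. This is the reverse of \eqref{weak}.
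\end{proof}

\section{Appendix: proof of Lemma \ref{hybrid}}

For $q>1$, bound the supremum in $\mathcal H_If$ by $\M$ and use (a) and (c). Assume now that $q\le1$.

Choose $\theta^i\in C_c^\infty$, supported in the unit ball of $\R^{N_i}$, with mean zero and with $\widehat{\theta^i}\neq0$ on $\{1/2\le|\eta|\le2\}$. The Laplacian of a narrow non-negative bump has these properties. Define $\vartheta^i$ by $\widehat{\vartheta^i}=\widehat{\psi^i}/\widehat{\theta^i}$. With tensor notation as before, $\psi_l=\theta_l*\vartheta_l$.

For a finite family $g=(g_l)_{l\in\Z^d}$ of $L^2$ functions, put
\[
\mathcal T(g)=\Big(\sum_{k_I}\sup_{k_{I^c}}\Big|\sum_{l:\ l_I=k_I,\ l_{I^c}\le k_{I^c}}\theta_l*g_l\Big|^2\Big)^{1/2}.
\]
Since $f\in\mathcal S_0$, only finitely many of the functions $g_l=\vartheta_l*f$ are non-zero, and for this family $\mathcal H_If=\mathcal T(g)$.

We claim that for every finite family,
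\begin{equation}\label{L2}
\|\mathcal T(g)\|_2^2\lesssim\sum_l\|g_l\|_2^2 .
\end{equation}
For $i\notin I$ write
\[
\one_{\{l_i\le k_i\}}\theta^i_{l_i}=\phi^i_{k_i}*\theta^i_{l_i}+e^i_{k_i,l_i}.
\]
By the mean value theorem,
\[
|e^i_{k_i,l_i}(x)|\lesssim2^{-|k_i-l_i|}\,2^{tN_i}(1+2^t|x|)^{-N_i-1},\qquad t=\min(k_i,l_i).
\]
Here we use $\int\phi^i=1$ when $l_i\le k_i$, and $\int\theta^i=0$ when $l_i>k_i$.

Expand the product over $i\notin I$, and consider the term in which $e^i$ is chosen exactly for $i\in P$. Uniformly in $k_{I^c}$, it is $\lesssim\sup_{l_P}\M h_{k_I,l_P}$, where
\[
h_{k_I,l_P}=\sum_{l}\Big(\bigotimes_{i\notin P}\theta^i_{l_i}\Big)*g_l .
\]
The sum is over those $l$ with $l_I=k_I$ and the given $l_P$, and the convolution acts in the variables outside $P$. Since $\sum_t|\widehat{\theta^i}(2^{-t}\eta)|^2\lesssim1$, Plancherel's theorem and the Cauchy--Schwarz inequality give
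\[
\sum_{k_I,l_P}\|h_{k_I,l_P}\|_2^2\lesssim\sum_l\|g_l\|_2^2 .
\]
Replacing the supremum over $l_P$ by a square sum proves \eqref{L2}.

Return to $g_l=\vartheta_l*f$, and put $c_R=\sup_R|g_l|$ for $R\in\mathcal D_l$. We have $g_l=\sum_{l'}\vartheta_l*\psi_{l'}*f$, where the sum is over $\max_i|l'_i-l_i|\le1$. So (b) and (a) show that $V=G(c)$ satisfies $\|V\|_q\lesssim\|f\|_{H^q}$.

Select the families $\RR_t$ using $V$, and let $g^t_l$ be the restriction of $g_l$ to the union of the rectangles in $\RR_t\cap\mathcal D_l$. Then $\mathcal T(g)\le\sum_t\mathcal T(g^t)$. By \eqref{L2} and \eqref{levels},
\[
\|\mathcal T(g^t)\|_2^2\lesssim\sum_{R\in\RR_t}c_R^2|R|\le2\int_{\widetilde\Omega_t\setminus\Omega_{t+1}}V^2\lesssim2^{2t}|\Omega_t| .
\]
Because $\theta$ has compact support, $\mathcal T(g^t)$ vanishes outside $\bigcup_{R\in\RR_t}3R$. By (d), this set has measure $\lesssim|\Omega_t|$. H\"older's inequality and \eqref{levels} now give
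\[
\|\mathcal H_If\|_q^q\le\sum_t\|\mathcal T(g^t)\|_q^q\lesssim\sum_t2^{tq}|\Omega_t|\lesssim\|f\|_{H^q}^q ,
\]
which proves the lemma.

\end{document}
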